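\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbf U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The NIL $\square_q$-Module and the $q$-Shuffle Algebra\\
for Affine $\mathfrak{sl}_2$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebra $\square_q$ has four generators $x_0,x_1,x_2,x_3$, subject to
$q$-Weyl and $q$-Serre relations. Here the ground field is arbitrary and $q$
is not a root of unity. Post and Terwilliger proved that, up to isomorphism,
exactly one $\square_q$-module is generated by a nonzero vector killed by $x_1$
and $x_3$. They showed that this module is irreducible and
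infinite-dimensional, and gave sixteen realizations of it. We give a short
proof of these results that uses only linear algebra. The original proof quotes
Rosso's embedding theorem for the $q$-shuffle algebra. We prove the required
case of that theorem as well, in about a page.
\end{abstract}

\section{Introduction}\label{sec:intro}

Terwilliger \cite{T} defined the algebra $\square_q$ in order to compare the
$q$-Onsager algebra with the positive part $U_q^+$ of
$U_q(\widehat{\mathfrak{sl}}_2)$; both algebras embed in $\square_q$. Yang
\cite{Y} classified the irreducible $\square_q$-modules of finite dimension.
Post and Terwilliger \cite{PT} then found a distinguished irreducible module of
infinite dimension. Our purpose is to simplify the proof of their results,
which we first recall in their notation.

Throughout, $\mathbb F$ is any field and $q\in\mathbb F$ is neither zero nor a
root of unity. Put $[3]_q=q^2+1+q^{-2}$ and $Q=1-q^2$. The unital associative
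$\mathbb F$-algebra $\square_q$ is presented by generators $x_i$
$(i\in\mathbb Z/4\mathbb Z)$ and relations
\begin{gather}
qx_ix_{i+1}-q^{-1}x_{i+1}x_i=q-q^{-1},\label{eq:weyl}\\
x_i^3x_{i+2}-[3]_qx_i^2x_{i+2}x_i+[3]_qx_ix_{i+2}x_i^2-x_{i+2}x_i^3=0.
\label{eq:serre}
\end{gather}
These are the $q$-Weyl and the $q$-Serre relations. A \emph{NIL vector} in a
module is a nonzero vector killed by $x_1$ and $x_3$. A \emph{NIL module} is a
module generated by such a vector.

Write $\V$ for the free algebra on the letters $A,B$. Then $U_q^+=\V/J$, where
$J$ is the two-sided ideal generated by
\[
J^+=A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3
\]
and by the element $J^-$ obtained from $J^+$ by exchanging $A$ and $B$. For
$v\in\V$, let $\kappa(v)$ be the result of substituting $x_0,x_2$ for $A,B$.

\begin{Theorem}[\cite{PT}]\label{thm:main}
NIL $\square_q$-modules exist, and any two are isomorphic. Such a module $\U$
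has the following properties.
\begin{enumerate}
\item[\rm(i)] It is irreducible and infinite-dimensional. For each NIL vector
$\xi\in\U$, the map $U_q^+\to\U$, $v+J\mapsto\kappa(v)\xi$ is a linear
bijection.
\item[\rm(ii)] It has exactly one decomposition $\U=\bigoplus_{n\ge0}\U_n$ such
that $\U_0\ne0$, the generators $x_0,x_2$ send $\U_n$ into $\U_{n+1}$, and
$x_1,x_3$ send $\U_n$ into $\U_{n-1}$, where $\U_{-1}=0$.
\item[\rm(iii)] We have $\dim\U_0=1$, and $\U_0\setminus\{0\}$ is the set of NIL
vectors. If $\xi$ is one of them, then the vectors $u_1\cdots u_n\xi$ with
$u_1,\dots,u_n\in\{x_0,x_2\}$ span $\U_n$.
\end{enumerate}
\end{Theorem}

The realizations of $\U$ involve a second product on $\V$, the $q$-shuffle
product $\star$ \cite{G,R}. Put $\ip AA=\ip BB=2$ and $\ip AB=\ip BA=-2$. Given
words $u=u_1\cdots u_m$ and $v=v_1\cdots v_n$, consider the $\binom{m+n}{m}$
ways to interleave them. The weight of an interleaving is the product of
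$q^{\ip{u_i}{v_j}}$ over the pairs $(i,j)$ for which $v_j$ is placed before
$u_i$. The product $u\star v$ is the weighted sum of the resulting words. It is
associative, because both bracketings of a triple product give the same
weighted sum over the interleavings of three words. Let $U$ be the subalgebra
of $(\V,\star)$ generated by $A,B$.

For a letter $X$, define linear maps on $\V$ by
\[
X_Lv=Xv,\qquad X_Rv=vX,\qquad X_\ell v=X\star v,\qquad X_rv=v\star X.
\]
An asterisk indicates the adjoint for the bilinear form $(\,,\,)$ that makes
the words orthonormal. Let $K$ be the automorphism of the free algebra with
$K(A)=q^2A$ and $K(B)=q^{-2}B$. Consider the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc}
\text{row}&\text{space}&x_0&x_1&x_2&x_3\\ \hline
\mathrm{I}&\V/J&A_L&Q(A^*_\ell-B^*_rK)&B_L&Q(B^*_\ell-A^*_rK^{-1})\\
\mathrm{II}&\V/J&Q(A_L-KB_R)&A^*_\ell&Q(B_L-K^{-1}A_R)&B^*_\ell\\
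\mathrm{III}&U&A_\ell&Q(A^*_L-B^*_RK)&B_\ell&Q(B^*_L-A^*_RK^{-1})\\
\mathrm{IV}&U&Q(A_\ell-KB_r)&A^*_L&Q(B_\ell-K^{-1}A_r)&B^*_L
\end{array}
\]
and the two substitutions
\begin{equation}\label{eq:subst}
\mathrm S\colon\ L\leftrightarrow R,\ \ \ell\leftrightarrow r;
\qquad\qquad
\mathrm T\colon\ A\leftrightarrow B,\ \ K\leftrightarrow K^{-1}.
\end{equation}
Applying one or both substitutions to a row gives three further rows, labelled
with the suffix S, T or ST. This makes sixteen rows in all.

\begin{Theorem}[{\cite[Theorems 1.1, 1.2]{PT}}]\label{thm:sixteen}
Each of the sixteen rows defines a $\square_q$-module structure on the
indicated space, and the resulting module is isomorphic to $\U$.
\end{Theorem}

Given automorphisms $\alpha,\beta$ of an algebra, an
\emph{$(\alpha,\beta)$-derivation} is a linear endomorphism $\delta$ satisfying
$\delta(uv)=\alpha(u)\delta(v)+\delta(u)\beta(v)$. We write $I$ for the
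identity map.

\begin{Theorem}[{\cite[Theorems 1.3, 1.4]{PT}}]\label{thm:der}
In each of the sixteen modules, $x_1$ and $x_3$ are derivations of the
underlying algebra $\V/J$ or $(U,\star)$. Their types depend only on the
suffix:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\text{\rm suffix}&\text{\rm none}&\mathrm S&\mathrm T&\mathrm{ST}\\ \hline
x_1&(K,I)&(I,K)&(K^{-1},I)&(I,K^{-1})\\
x_3&(K^{-1},I)&(I,K^{-1})&(K,I)&(I,K)
\end{array}
\]
\end{Theorem}

The only earlier proof that we know is the one in \cite{PT}. It builds all
sixteen modules from a list of thirty-six operator relations, their adjoints,
and an identity for the $q$-Serre relations. It then constructs intertwiners
$\varphi,\varphi^*$, proves that they are bijective, and deduces irreducibility
by comparing two of the modules. We reverse this order. We build row I alone
and prove directly that it is irreducible. A dimension count then identifies
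row II with row I, and the other fourteen rows follow by transport of
structure. The $q$-Serre relations are checked for row I only.

The proof in \cite{PT} also quotes Rosso's theorem that $U\cong U_q^+$
\cite[Theorem~15]{R}, a form of the quantum Gabber--Kac theorem
\cite[Theorem~33.1.3]{L}. This is a substantial part of the problem, since
irreducibility in turn implies it. We prove it in Section~\ref{sec:kernel} from
a $2\times2$ determinant and a telescoping sum. A reader who accepts Rosso's
theorem may skip that section. No result from the literature is assumed in our
proofs.

Several ingredients are borrowed. The maps and elementary facts in
Sections~\ref{sec:prelim} and~\ref{sec:theta} are standard \cite{G,K,PT}.
Commutation rules like those of Lemma~\ref{lem:commute} go back to \cite{T},
and Lemma~\ref{lem:universal} appears in \cite{PT}. The rotation of words in
Proposition~\ref{prop:irred} is the map $\psi$ of \cite[Section~12]{PT}, where
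it serves to show that $\varphi$ is surjective. The plan of
Section~\ref{sec:kernel}, which excludes a new relation by two incompatible
conditions on its degree, follows Gabber and Kac \cite{GK}. In place of their
Casimir operator we use the square of the antipode, which is the full twist of
the braid group. That the full twist restricts the degrees of relations is
known from work of Fr{\o}nsdal and Galindo \cite{FG}, Kharchenko \cite{Kh} and
Fang \cite{F1,F2}.

Sections~\ref{sec:prelim}--\ref{sec:kernel} concern the two products on $\V$.
Section~\ref{sec:module} constructs the module in row I and shows that it is
irreducible. Theorems~\ref{thm:sixteen} and~\ref{thm:der} are proved in
Section~\ref{sec:sixteen}, and Theorem~\ref{thm:main} in Section~\ref{sec:nil}.

\section{Preliminaries}\label{sec:prelim}

The symbols $X,Y$ always stand for letters, and $\bar X$ is the letter other
than $X$. For words $u,v$ put $\ip uv=\sum_{i,j}\ip{u_i}{v_j}$. Set $K_A=K$ and
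$K_B=K^{-1}$, so that $K_Xv=q^{\ip Xv}v$ for each word $v$.

Let $\V_n$ be the span of the words of length $n$, and $\V_{a,b}$ the span of
the words with $a$ letters $A$ and $b$ letters $B$. Each of $J$ and $U$ is the
sum of its intersections with the spaces $\V_{a,b}$. Their orthogonal
complements can therefore be computed inside these finite-dimensional spaces,
on which the form is nondegenerate. In particular $U^{\perp\perp}=U$ and
$J^{\perp\perp}=J$. We write $J_n=J\cap\V_n$ and $U_n=U\cap\V_n$.

The map $X_L^*$ deletes an initial $X$ from a word, and kills the words that do
not begin with $X$. The map $X_R^*$ does the same at the other end. For a word
$w$, summing over the occurrences of $X$ in $w$, we have
\begin{equation}\label{eq:adjoint}
X^*_\ell w=\sum_{w=uXv}q^{\ip Xu}uv,\qquad\qquad
X^*_rw=\sum_{w=uXv}q^{\ip Xv}uv.
\end{equation}
Sorting interleavings by the source of their first letter gives, for words
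$u,v$,
\begin{equation}\label{eq:rec}
(Xu)\star(Yv)=X\bigl(u\star(Yv)\bigr)+q^{\ip{Xu}Y}\,Y\bigl((Xu)\star v\bigr).
\end{equation}
Let $S$ be the linear map that reverses each word, and $T$ the linear map that
exchanges $A$ and $B$ in each word.

\begin{Lemma}\label{lem:sym}
For both products on $\V$, the maps $K,T$ are automorphisms and $S$ is an
antiautomorphism. All three preserve $J$ and $U$. On $K^{\pm1}$, the eight
multiplication maps, and their adjoints, conjugation by $S$ or $T$ performs the
substitution {\rm S} or {\rm T} of \eqref{eq:subst}.
\end{Lemma}

\begin{proof}
Both products respect the grading by the $\V_{a,b}$. Exchanging $A$ and $B$
preserves weights, and reversing an interleaving of $u,v$ gives an interleaving
of $Sv,Su$ of the same weight. This proves the first assertion and the
invariance of $U$. The invariance of $J$ follows from $KJ^\pm=q^{\pm4}J^\pm$,
$SJ^\pm=-J^\pm$ and $TJ^\pm=J^\mp$. The last assertion is now clear for
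$K^{\pm1}$ and the multiplication maps. It passes to adjoints because $S$ and
$T$ preserve the form.
\end{proof}

\begin{Lemma}\label{lem:der}
On the free algebra, $X^*_\ell$ is a $(K_X,I)$-derivation and $X^*_r$ is an
$(I,K_X)$-derivation. On $(\V,\star)$, the same holds for $X^*_L$ and $X^*_R$,
respectively. All four maps send $1\mapsto0$ and $Y\mapsto\delta_{X,Y}1$.
\end{Lemma}

\begin{proof}
For $X^*_\ell$ and $X^*_r$ read this off from \eqref{eq:adjoint}, and for
$X^*_L$ from \eqref{eq:rec}. For $X^*_R$, conjugate $X_L^*$ by $S$.
\end{proof}

\section{The map $\theta$}\label{sec:theta}

Let $\theta\colon\V\to(\V,\star)$ be the algebra homomorphism that fixes $A$
and $B$. Its image is $U$, and it preserves each $\V_{a,b}$, so it commutes
with $K$.

\begin{Lemma}\label{lem:theta}
We have
\begin{equation}\label{eq:theta}
\theta X_L=X_\ell\theta,\qquad \theta X_R=X_r\theta,\qquad
\theta X^*_\ell=X^*_L\theta,\qquad \theta X^*_r=X^*_R\theta.
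\end{equation}
Moreover $\ker\theta=U^\perp$.
\end{Lemma}

\begin{proof}
The first two equations hold because $\theta$ is a homomorphism. By
Lemma~\ref{lem:der}, both sides of the third satisfy
$f(uv)=\theta(K_Xu)\star f(v)+f(u)\star\theta(v)$. They agree on $1,A,B$, so
they are equal. The fourth follows in the same way from the rule
$f(uv)=\theta(u)\star f(v)+f(u)\star\theta(K_Xv)$.

Next, $(\theta u,v)=(u,\theta v)$ for all words $u$ and all $v\in\V$. This is
clear for $u=1$, and the inductive step is
\[
(\theta(Xu),v)=(\theta u,X^*_\ell v)=(u,\theta X^*_\ell v)
=(u,X^*_L\theta v)=(Xu,\theta v).
\]
Hence $\ker\theta=\theta(\V)^\perp=U^\perp$.
\end{proof}

\begin{Lemma}\label{lem:J}
The maps $X^*_\ell,X^*_r$ kill $J^\pm$ and preserve $J$. Moreover
$J\subseteq\ker\theta$.
\end{Lemma}

\begin{proof}
By \eqref{eq:adjoint},
\begin{align*}
A^*_\ell J^+&=[3]_q\Bigl(q^2A^2B-\bigl((1+q^2)ABA+q^2A^2B\bigr)
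+\bigl(BA^2+(1+q^2)ABA\bigr)-BA^2\Bigr)=0,\\
B^*_\ell J^+&=\bigl(q^{-6}-[3]_qq^{-4}+[3]_qq^{-2}-1\bigr)A^3=0.
\end{align*}
The other six cases follow on applying $S$, $T$ and $ST$. Since $KJ=J$, the
derivation rules show that $J$ is preserved. By \eqref{eq:theta}, both $A_L^*$
and $B_L^*$ kill $\theta J^\pm\in\V_4$. Every word of length $4$ begins with
$A$ or $B$, so $\theta J^\pm=0$.
\end{proof}

\section{The kernel of $\theta$}\label{sec:kernel}

Here we prove that $\ker\theta=J$. The first lemma will handle $\V_{a,b}$ for
$a\ne b$, and the second will handle $\V_{a,a}$.

\begin{Lemma}\label{lem:unbalanced}
Let $v\in\V/J$ lie in the image of $\V_{a,b}$, where $a>b$. If
$A^*_\ell v=A^*_rv=0$, then $v=0$.
\end{Lemma}

\begin{proof}
Suppose $v\ne0$, and put $m=a-b$. For $i,j\ge0$ let
\[
A^{(i)}=A^i\Big/\prod_{k=1}^i(1+q^2+\dots+q^{2k-2}),\qquad\qquad
v_{i,j}=A^{(i)}vA^{(j)},
\]
and read a term with an index $-1$ as zero. Both $A^*_\ell$ and $A^*_r$ send
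$A^{(i)}$ to $A^{(i-1)}$, so
\[
A^*_\ell v_{i,j}=v_{i-1,j}+q^{2i+2m}v_{i,j-1},\qquad\qquad
A^*_rv_{i,j}=q^{2j+2m}v_{i-1,j}+v_{i,j-1}.
\]
We claim that for each $d\ge0$ the $d+1$ vectors $v_{i,d-i}$ are linearly
independent. This holds for $d=0$. Let $d\ge1$, assume the claim for $d-1$, and
suppose $\sum_ic_iv_{i,d-i}=0$. Apply $A^*_\ell$ and $A^*_r$, and take the
coefficient of $v_{i,j}$, where $i+j=d-1$. This gives
\[
c_{i+1}+q^{2i+2m}c_i=0,\qquad\qquad q^{2j+2m}c_{i+1}+c_i=0.
\]
The determinant is $1-q^{2(d-1)+4m}\ne0$. So all $c_i$ vanish, which proves the
claim.

These $d+1$ vectors lie in the image of $\V_{a+d,b}$. Modulo $J$, a word with a
factor $AAAB$ is a combination of lexicographically later words with the same
letters. That image is therefore spanned by the words
$A^{i_1}B\cdots A^{i_b}BA^k$ with $i_1,\dots,i_b\in\{0,1,2\}$. The other
exponents determine $k$, so there are at most $3^b$ such words. Taking $d=3^b$
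gives a contradiction.
\end{proof}

Define a linear map $\sigma$ on $\V$ (the antipode) by setting, for each word
$w=w_1\cdots w_n$,
\[
\sigma(w)=(-1)^nq^{e(w)}S(w),\qquad\qquad e(w)=\sum_{i<j}\ip{w_i}{w_j}.
\]
If $w\in\V_{a,b}$, then $2n+2e(w)=\ip ww=2(a-b)^2$. Thus $\sigma$ is a scalar
multiple of $S$ on each $\V_{a,b}$. In particular $\sigma U=U$, and
$\sigma^2=q^{-4a}I$ on $\V_{a,a}$.

\begin{Lemma}\label{lem:antipode}
Let $n\ge1$. For $0\le i\le n$ define a linear map $f_i\colon\V_n\to\V_n$ by
$f_i(uv)=\sigma(u)\star v$ for $u\in\V_i$ and $v\in\V_{n-i}$. Then
$f_0+f_1+\dots+f_n=0$.
\end{Lemma}

\begin{proof}
Given a word $w=w_1\cdots w_n$, put $t_0=t_{n+1}=0$ and
\[
t_i=q^{\ip{w_1\cdots w_{i-1}}{w_i}}\,
w_i\bigl(\sigma(w_1\cdots w_{i-1})\star(w_{i+1}\cdots w_n)\bigr),
\qquad 1\le i\le n.
\]
For each word $u$ we have $\sigma(uX)=-q^{\ip uX}X\sigma(u)$. Together with
\eqref{eq:rec}, this gives $f_i(w)=-t_i+t_{i+1}$ for $0\le i\le n$. The sum
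telescopes.
\end{proof}

\begin{Theorem}[Rosso]\label{thm:rosso}
We have $\ker\theta=J$. Hence $\theta$ induces an algebra isomorphism
$\V/J\to U$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:J}, it suffices to show that
$\ker\theta\cap\V_{a,b}\subseteq J$. We use induction on $n=a+b$. The case
$n=0$ is clear, so let $n\ge1$.

Suppose $a\ne b$, and let $v\in\ker\theta\cap\V_{a,b}$. By \eqref{eq:theta},
the vectors $X^*_\ell v$ and $X^*_rv$ lie in $\ker\theta$, and hence in $J$ by
induction. Apply Lemma~\ref{lem:unbalanced} to $v+J$ if $a>b$, and to $Tv+J$ if
$a<b$. In either case $v\in J$.

Suppose $a=b$. Since $\ker\theta=U^\perp$, it is enough to show that every
$w\in J^\perp\cap\V_{a,a}$ lies in $U$. For $0<i<n$, identify $\V_n$ with
$\V_i\otimes\V_{n-i}$ by concatenation; this respects the forms. As $J$ is an
ideal, $w$ is orthogonal to $J_i\otimes\V_{n-i}$ and to $\V_i\otimes J_{n-i}$.
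By induction, the orthogonal complement of $J_k$ in $\V_k$ is $U_k$ for $k<n$.
Therefore $w\in U_i\otimes U_{n-i}$, and so
$f_i(w)\in\sigma(U)\star U\subseteq U$. Since $f_0=I$ and $f_n=\sigma$,
Lemma~\ref{lem:antipode} gives $w+\sigma w\in U$. Applying $I-\sigma$ yields
$(1-q^{-4a})w\in U$, so $w\in U$.
\end{proof}

\section{An irreducible $\square_q$-module structure on $\V/J$}
\label{sec:module}

Following \cite{PT}, let $\square_q^\vee$ be the algebra defined by the
relations \eqref{eq:weyl} alone. Let $s_i\in\square_q^\vee$ be the left side of
\eqref{eq:serre}. A $\square_q$-module is then a $\square_q^\vee$-module on
which every $s_i$ vanishes. We regard $\kappa$ as an algebra homomorphism
$\V\to\square_q^\vee$, so that $\kappa(J^+)=s_0$ and $\kappa(J^-)=s_2$. With
the notation $y_A=x_0$, $y_B=x_2$, $z_A=x_1$, $z_B=x_3$, the four relations
\eqref{eq:weyl} become
\begin{equation}\label{eq:uniform}
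z_Xy_Y-q^{\ip XY}y_Yz_X=1-q^{\ip XY}.
\end{equation}
Row I assigns to $y_X$ the map $X_L$, and to $z_X$ the map
\[
D_X=Q(X^*_\ell-\bar X^*_rK_X).
\]
By Lemma~\ref{lem:der}, both $X^*_\ell$ and $\bar X^*_rK_X$ are
$(K_X,I)$-derivations of the free algebra, and hence so is $D_X$. Also
$D_X(X)=Q$ and $D_X(\bar X)=-q^{-2}Q$; that is, $D_X(Y)=1-q^{\ip XY}$. By
Lemma~\ref{lem:J}, $D_X$ kills $J^\pm$ and preserves $J$.

\begin{Lemma}\label{lem:commute}
For $v\in\V$ and $i\in\mathbb Z/4\mathbb Z$, the following hold in
$\square_q^\vee$:
\[
z_X\kappa(v)=\kappa(K_Xv)z_X+\kappa(D_Xv),\qquad\qquad
x_{i\pm1}s_i=q^{\pm4}s_ix_{i\pm1}.
\]
\end{Lemma}

\begin{proof}
The vectors $v$ that satisfy the first equation form a subalgebra, because
$D_X$ is a $(K_X,I)$-derivation. By \eqref{eq:uniform} this subalgebra contains
$A$ and $B$, so it is $\V$. Taking $v=J^+$ gives the second equation for $i=0$.
The automorphism $x_i\mapsto x_{i+1}$ of $\square_q^\vee$ gives it for all $i$.
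\end{proof}

\begin{Lemma}\label{lem:universal}
The maps in row {\rm I} make $\V$ a $\square_q^\vee$-module $\V_{\rm I}$. If
$\xi$ is a NIL vector in a $\square_q^\vee$-module $V$, then
$\pi_\xi\colon\V_{\rm I}\to V$, $v\mapsto\kappa(v)\xi$ is a module
homomorphism.
\end{Lemma}

\begin{proof}
The derivation rule gives $D_X(Yv)=q^{\ip XY}YD_Xv+(1-q^{\ip XY})v$, which is
\eqref{eq:uniform}. We have $y_X\kappa(v)\xi=\kappa(Xv)\xi$, and
$z_X\kappa(v)\xi=\kappa(D_Xv)\xi$ by Lemma~\ref{lem:commute}.
\end{proof}

From now on $\U$ denotes the quotient module $\V_{\rm I}/J$, and $\U_n$ denotes
the image of $\V_n$. Thus $\U=\bigoplus_n\U_n$, the generators $x_0,x_2$ raise
the degree by one, and $x_1,x_3$ lower it by one. The vector $1$ is NIL, and it
generates $\U$ under $x_0,x_2$.

\begin{Proposition}\label{prop:module}
The module $\U$ is a NIL $\square_q$-module.
\end{Proposition}

\begin{proof}
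The elements $s_0,s_2$ act as left multiplication by $J^\pm$, hence as zero.
For odd $i$, the kernel of $s_i$ on $\U$ contains $1$, and it is invariant
under $x_0,x_2$ by Lemma~\ref{lem:commute}. So it is all of $\U$.
\end{proof}

\begin{Proposition}\label{prop:irred}
The NIL vectors of $\U$ are the nonzero multiples of $1$, and $\U$ is
irreducible.
\end{Proposition}

\begin{proof}
Each homogeneous component of a NIL vector is killed by $x_1$ and $x_3$. So let
$v\in\V_n$ with $n\ge1$ and $D_Av,D_Bv\in J$; we must show that $v\in J$. Put
$w=\theta v$. By \eqref{eq:theta} we have $X^*_Lw=\bar X^*_RK_Xw$ for both
letters $X$. In other words,
\[
(w,Xu)=q^{\ip Xu-2}\,(w,u\bar X)\qquad\text{for every word $u$ of length $n-1$.}
\]
Start from any word $p=p_1\cdots p_n$ and use this rule $n$ times. At step $i$
we have $X=p_i$ and $u=p_{i+1}\cdots p_n\bar p_1\cdots\bar p_{i-1}$, so the
exponent of $q$ is
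\[
\sum_{j>i}\ip{p_i}{p_j}-\sum_{j<i}\ip{p_i}{p_j}-2.
\]
These exponents add up to $-2n$, and the final word is $Tp$. Doing the same for
$Tp$, we get
\[
(w,p)=q^{-2n}(w,Tp)=q^{-4n}(w,p).
\]
Hence $w=0$, and $v\in J$ by Theorem~\ref{thm:rosso}.

In a nonzero submodule of $\U$, choose a nonzero vector whose top degree is as
small as possible. Since $x_1,x_3$ lower degrees, this vector is NIL. The
submodule therefore contains $1$, and so equals $\U$.
\end{proof}

\section{The sixteen $\square_q$-module structures}\label{sec:sixteen}

We now compare the other fifteen rows with the NIL module $\U$ of row I.

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
Row II assigns to $z_X$ the map $X^*_\ell$, and to $y_Y$ the map
$\widehat Y=Q(Y_L-K_Y\bar Y_R)$. These maps preserve $J$. From
\eqref{eq:adjoint},
\[
X^*_\ell Y_L=q^{\ip XY}Y_LX^*_\ell+\delta_{X,Y}I,\qquad
X^*_\ell Y_R=Y_RX^*_\ell+\delta_{X,Y}K_X,\qquad
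X^*_\ell K_Y=q^{\ip XY}K_YX^*_\ell.
\]
It follows that
\[
X^*_\ell\widehat Y-q^{\ip XY}\widehat YX^*_\ell
=Q(\delta_{X,Y}-q^{-2}\delta_{X,\bar Y})I=(1-q^{\ip XY})I,
\]
which is \eqref{eq:uniform}. So row II makes $\V/J$ a $\square_q^\vee$-module
$M$, in which $1$ is a NIL vector.

The homomorphism $\pi_1\colon\V_{\rm I}\to M$ of Lemma~\ref{lem:universal}
preserves degrees and sends $1$ to $1$. Its kernel is thus a submodule
contained in $\bigoplus_{n\ge1}\V_n$. The image of this kernel in $\U$ is a
proper submodule, hence zero by Proposition~\ref{prop:irred}. So
$\ker\pi_1\subseteq J$. In degree $n$, we now have a linear map
$\V_n\to\V_n/J_n$ whose kernel lies in $J_n$. By counting dimensions, it is
onto and its kernel equals $J_n$. Hence $\pi_1$ induces an isomorphism
$\U\to M$ of $\square_q^\vee$-modules. In particular every $s_i$ vanishes on
$M$, so $M$ is a $\square_q$-module.

By \eqref{eq:theta} and $\theta K=K\theta$, the maps in rows III and IV
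preserve $U$, and the isomorphism $\V/J\to U$ of Theorem~\ref{thm:rosso}
carries rows I and II to rows III and IV. By Lemma~\ref{lem:sym}, the
bijections $S$, $T$ and $ST$ of $\V/J$ or $U$ carry each of these four rows to
the row with the corresponding suffix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:der}]
In rows I and II, $z_X$ acts as $D_X$ or $X^*_\ell$, and both are
$(K_X,I)$-derivations. The same then holds in rows III and IV, because the
algebra isomorphism $\V/J\to U$ commutes with $K$. Conjugation by the
antiautomorphism $S$ fixes $K$ and exchanges the two entries of the type.
Conjugation by the automorphism $T$ exchanges $K$ and $K^{-1}$. This gives the
other three columns of the table.
\end{proof}

\section{The uniqueness of the NIL module}\label{sec:nil}

It remains to show that every NIL $\square_q$-module is isomorphic to $\U$, and
to collect the properties of $\U$.

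\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:module} and~\ref{prop:irred}, $\U$ is an irreducible
NIL $\square_q$-module. It is infinite-dimensional: every word occurring in
$J^\pm$ contains $B$, so $A^n\notin J$ and $\U_n\ne0$ for all $n$.

Let $V$ be a $\square_q$-module generated by a NIL vector $\xi$. The
homomorphism $\pi_\xi$ kills $J$, because $s_0$ and $s_2$ vanish on $V$. The
induced homomorphism $\U\to V$ has $\xi$ in its image, so it is nonzero and
onto. It is injective because $\U$ is irreducible. This proves uniqueness, and
the case $V=\U$ completes the proof of~(i).

The subspaces $\U_n$ of Section~\ref{sec:module} satisfy the conditions in
(ii). They satisfy (iii) by their definition and Proposition~\ref{prop:irred}.
Let $\U=\bigoplus_n\U_n'$ be any decomposition as in (ii). The nonzero space
$\U_0'$ is killed by $x_1$ and $x_3$, so it contains $1$ by
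Proposition~\ref{prop:irred}. Applying words in $x_0,x_2$ gives
$\U_n\subseteq\U_n'$ for all $n$. Both sums are direct and equal to $\U$, so
$\U_n=\U_n'$ for all $n$.
\end{proof}

\end{document}
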